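\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\Li}{{\rm Li}}
\newcommand{\Tr}{{\rm Tr}}

\title{Analytic two-loop amplitudes for boosted Higgs plus jet production with a cubic Higgs self-coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the two-loop corrections to Higgs plus jet production that are linear in the cubic Higgs self-coupling. Above the top-quark threshold they have so far been known only numerically, at a fixed ratio of the Higgs and top-quark masses. For $gg\to h$, $qg\to hq$, and $q\bar q\to hg$ we derive an exact integral representation for general masses. For the quark channels we obtain the complete leading term of the high-energy expansion, and for $gg\to hg$ we determine this term up to a mass-independent function of the scattering angle. In every channel the non-universal correction $C_1$, which is positive at low energy, turns negative at high energy and then approaches zero only as an inverse logarithm. The coefficient of the inverse logarithm is given in closed form.}

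\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:introduction}

The cubic term of the Higgs potential remains one of the least constrained interactions of the Standard Model~(SM). We write it as
\beq
V\supset(1+\bar c_6)\,\lambda v h^3\,,\qquad \lambda=\frac{m_h^2}{2v^2}\simeq0.13\,,
\eeq
where $v\simeq246\,{\rm GeV}$ and $\bar c_6$ is the coefficient of the operator $-\lambda|H|^6/v^2$, which vanishes in the SM. Single-Higgs observables depend on $\bar c_6$ through electroweak~(EW) loops~\cite{GH16,DGMP,BGHZ,MPSZ}. One part of this dependence is a universal wave-function renormalization~(WFR). The other comes from diagrams with one cubic vertex. For a partonic process $X$ with leading-order~(LO) amplitude ${\cal M}^{(0)}$, the ${\cal O}(\bar c_6)$ part ${\cal M}^{(1)}$ of these diagrams defines
\beq\label{eq:C1}
\bar c_6\,C_1^X=\frac{2\,{\rm Re}\,\langle{\cal M}^{(0)}|{\cal M}^{(1)}\rangle_X}{\langle{\cal M}^{(0)}|{\cal M}^{(0)}\rangle_X}\,.
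\eeq
The kinematic dependence of $C_1$ is what makes the Higgs transverse momentum~($p_{T,h}$) spectrum a probe of $\bar c_6$~\cite{ATLAS26}.

In $pp\to hj$ production $C_1$ is a two-loop quantity. It was first calculated in a heavy top-quark mass expansion~(HTE)~\cite{GH19,Gao}. Haisch and Niggetiedt~\cite{HN} then computed it numerically over the whole phase space for $x=m_h^2/m_t^2=12/23$. They found that $C_1$ falls from about $0.7\%$ as $p_{T,h}$ grows, concluded that it tends to zero, and compared this to the decoupling seen in $pp\to Vh$~\cite{BGHZ}. The complete EW corrections to $gg\to hg$ have since been obtained in~\cite{CLS,BMM}, again numerically and for fixed masses. Analytic high-energy expansions of two-loop EW corrections exist for Higgs pair production~\cite{DSSZ25,DSSZ26}. We know of none for the self-coupling corrections to Higgs plus jet production.

In this work we obtain these corrections at high energy analytically and for general $x$. We find that the limit of $C_1$ is indeed zero, but that it is reached from below, after a change of sign, and without any power suppression. Section~\ref{sec:calculation} contains an exact representation of the $g^\ast gh$ form factor and our main results, the high-energy amplitudes~(\ref{eq:mainF}) and~(\ref{eq:mainG}). We use the expansion by regions~\cite{BS} and collinear factorization~\cite{LB,ER}. The closest earlier work in this respect is that of Braaten, Zhang, and Zhang~\cite{BZZ}, who factorized the one-loop $q\bar q\to hg$ amplitude using a $t\bar t$ distribution amplitude of the Higgs boson; see also~\cite{JJSU} for $gg\to hh$. The consequences for $C_1$ are worked out in Section~\ref{sec:numerics}, and we conclude in Section~\ref{sec:conclusions}. Three appendices contain the longer steps of the derivation.

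\section{Calculation}
\label{sec:calculation}

We write $m=m_t$, assume $0<x<4$, and use $\bar w=1-w$ for any Feynman parameter. Parameter integrals run from 0 to 1. The loop measure is $\int_l=\int d^{4-2\ep}l/(i\pi^{2-\ep})$, with a factor $e^{\ep\gamma_E}$ per loop left implicit.

Consider first the vertex of a Higgs boson with momentum $p=k+q$, an on-shell gluon $k$, and a gluon $q$ of any virtuality. It has a single physical form factor. We extract it by giving both gluons a polarization $e$ with $e\cdot k=e\cdot q=0$ and $e^2=-1$. With
\beq
\delta=m_h^2-q^2\,,\quad E=(e\cdot l)^2\,,\quad D_0=l^2-m^2\,,\quad D_p=(l+p)^2-m^2\,,\quad D_k=(l+k)^2-m^2\,,
\eeq
we normalize it as
\beq\label{eq:F0}
F=F^{(0)}+\frac{3\lambda\bar c_6}{8\pi^2}\,F^{(1)}\,,\qquad F^{(0)}=-\int_l\frac{8E+2D_k+\delta}{D_0D_pD_k}\,.
\eeq
For an infinitely heavy top quark $F^{(0)}\to\delta/(3m^2)$. The amplitudes for $gg\to h$, $q\bar q\to hg$, and $qg\to hq$ are therefore their LO heavy-top limits times $3m^2F/\delta$, evaluated at $q^2=0$, $\hat s$, and $\hat t$, respectively.

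Expanding the Higgs propagator to first order in the external Higgs field gives
\beq\label{eq:F1def}
F^{(1)}=\frac14\int_l\int_{l_h}\frac{2\,\Tr_A+\Tr_B}{(l_h^2-m_h^2)\big((p-l_h)^2-m_h^2\big)}\equiv F_A+F_B\,.
\eeq
The traces contain four propagators $S(l)=1/(\slashed l-m)$, two vertices $\slashed e$, and two scalar vertices. The scalar vertices are adjacent in $\Tr_A$ and separated by the gluons in $\Tr_B$. We join the two Higgs propagators with a parameter $w$, and join the result to the top-quark line that does not carry the vertex $q$ with a parameter $\rho$. One loop integration then produces a propagator with an effective mass,
\beq
f=({\mathfrak M}^2-R^2)^{-1-\ep}\,,\quad g=\frac{\partial f}{\partial R^2}\,,\quad {\mathfrak M}^2=\frac{M_w^2}{\bar\rho}+\frac{m^2}{\rho}\,,\quad M_w^2=m_h^2\,(1-w\bar w)\,.
\eeq
Let $\langle\cdots\rangle=\Gamma(1+\ep)\int dw\,d\rho\,(\rho\bar\rho)^{-1-\ep}\int_l(\cdots)$. In Appendix~\ref{app:traces} we show that, with $R=l+wp$,
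\beq\label{eq:FA}
F_A=-\bigg\langle f\bigg[\rho^2w\,\frac{4E+D_0+D_k}{D_0D_k}+\rho^2\bar w\,\frac{4E+D_p+D_k-q^2}{D_pD_k}+m^2\rho(1+\rho)\,\frac{8E+2D_k+\delta}{D_0D_pD_k}\bigg]\bigg\rangle\,,
\eeq
and that, with $R=l+uk-wp$,
\beq\label{eq:FB}
\begin{split}
F_B=\bigg\langle\frac1{D_0D_q}\bigg\{&\frac\rho2\Big[(D_q-\bar wm_h^2)f_1+(D_0-wm_h^2)f_0\Big]-\int du\,\Big(\rho\bar\rho N+2\ep\rho^2E+\frac{\ep\rho\delta}2\Big)f\\
&+\int du\,\Big[\big(\rho\bar\rho\,\delta\nu+2\rho^2({\mathfrak M}^2+m^2+w\bar wm_h^2)+4\rho m^2\big)E+\frac\delta2\big(\rho{\mathfrak M}^2+m^2\big)\Big]g\bigg\}\bigg\rangle\,.
\end{split}
\eeq
Here $D_q=(l-q)^2-m^2$, $N=(D_0+D_q-q^2)/2$, $\nu=u\bar w+\bar uw$, and $f_{0,1}$ denotes $f$ at $u=0,1$. These formulas are exact in $q^2$, $m_h$, and $m$, and involve only parameter integrals over one-loop integrals. Their sum is finite.

The representation can be checked in three ways. At $k=0$ the sum vanishes after an integration by parts in $e\cdot l$, as gauge invariance demands. Its heavy-top limit is $F^{(1)}=-\delta\,(12\ln x+4\sqrt3\pi-23)/(72m^2)$, in agreement with~\cite{Gao,HN}. Finally, for $x\to0$ the endpoint $\rho\to1$ gives the coefficient of $-\ln x$ to all orders in $\tau=q^2/m^2$,
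\beq
\begin{split}
&\sum_{n\ge1}\frac{n!^2\,\tau^n}{(2n+1)!}\,\frac2{n+1}\left[1+\frac{2S_{n+1}}{n+2}-\frac{(2n+1)S_n}{n}\right]\\
&\qquad=-\frac\tau3\left(\frac12+\frac{11\tau}{90}+\frac{11\tau^2}{420}+\frac{301\tau^3}{54000}+\frac{997\tau^4}{831600}+\ldots\right),
\end{split}
\eeq
where $S_n$ are the harmonic numbers. All five coefficients agree with Appendix~A of~\cite{Gao}.

We now take all kinematic invariants to be of order $Q^2\gg m^2,m_h^2$. The symbol $\simeq$ between amplitudes will mean equality up to terms suppressed by a power of $m/Q$. At LO a chirality flip on the top-quark line supplies a factor $m$. At two loops the dimensionful coupling $\lambda v$ supplies a factor of the same order, and no flip is needed. This is why $C_1$ is not power suppressed.

The relevant regions follow from the usual power counting for wide-angle scattering~\cite{LS}, for two as well as for three external gluons. Relative to the region in which all lines are hard, each additional collinear or soft line entering the hard subgraph costs at least a factor $m/Q$. The only enhancement is one factor $Q/m$, gained when the cubic vertex lies in the subgraph collinear to the Higgs boson. That subgraph cannot be attached by a single line, because it would then contain both loops and there is no tree-level amplitude. Hence it is attached by exactly two lines, and three regions contribute: the hard region, a region with a collinear $hh$ pair, and a region with a collinear $t\bar t$ pair. Soft lines attached to the Higgs-collinear subgraph correspond to the endpoints of the momentum-fraction integrals in the last two. These integrals turn out to converge, so there is no endpoint contribution, unlike at LO~\cite{BZZ}.

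In~(\ref{eq:FA}) and~(\ref{eq:FB}) the $hh$ region is $\bar\rho\sim m_h^2/Q^2$. The other two have generic $\rho$, with $l$ hard or collinear to $p$. The endpoint $\rho\to0$ is suppressed, since every term carries a factor $\rho$ or $m^2$. We use units with $m=1$ and define
\beq
L=\ln\frac{-q^2-i0}{m^2}\,,\qquad \ell_w=\ln(1-w\bar w)\,,\qquad j_n=\int dw\,(1+\ln w)\,\ell_w^n\,.
\eeq

The hard region is evaluated in Appendix~\ref{app:hard}, with the result
\beq\label{eq:hard}
F_{\rm hard}=(2+\zeta_2)\left(\frac1{2\ep}-L\right)+7+2\zeta_2+\frac{\zeta_3}2\,.
\eeq
The $hh$ region involves the top-quark loop $H(w)=\frac14\int_l(2\Tr_A+\Tr_B)$ for light-like Higgs momenta $wp$ and $\bar wp$. Terms odd under $w\leftrightarrow\bar w$ never contribute, and $\cong$ denotes equality up to such terms. For massless quarks the same appendix gives
\beq\label{eq:H}
H(w)\cong r_\Gamma\,e^{-\ep L}\left[\frac{w^{-\ep}-1}{\ep^2}-\frac1{\ep(1-\ep)(1-2\ep)}\right],\qquad r_\Gamma=\frac{\Gamma(1+\ep)\Gamma^2(1-\ep)}{\Gamma(1-2\ep)}\,.
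\eeq
The contribution $F_{hh}=\Gamma(\ep)\int dw\,M_w^{-2\ep}H(w)$ is thus
\beq\label{eq:hh}
F_{hh}=(j_1-2)\left(\frac1\ep-L-\ln x\right)-6-\frac{j_2}2+\int dw\,\ell_w\left(3-\frac12\ln^2w\right).
\eeq

The $t\bar t$ region occurs only in $F_A$. If $l+p$ carries a fraction $z$ of the Higgs momentum, then $D_k\to\bar zq^2$, while $E$, $D_0$, and $D_p$ can be dropped from the numerators. We assign the Feynman parameter $\sigma$ to $f$ and introduce
\beq
\theta(z)=2-\frac1{\bar z}\,,\qquad \Delta=1-xz\bar z+\sigma\left[\frac{\bar\rho}\rho+\frac{x\,(1-\rho w\bar w)}{\bar\rho}\right].
\eeq
After relabeling $w\leftrightarrow\bar w$ in the last two terms of~(\ref{eq:FA}), we obtain
\beq\label{eq:tt0}
\begin{split}
F_{t\bar t}={}&\Gamma(2\ep)\int d\rho\,dw\,d\sigma\;\frac{\rho^{1-\ep}\,w\,\sigma^\ep}{\bar\rho^{1+\ep}}\,\frac{\theta(z)}{\Delta^{2\ep}}\bigg|_{z=\sigma w}\\
&-\int d\rho\,dw\,d\sigma\,dy\;\frac{(1+\rho)\,\bar\sigma}{\bar\rho}\,\frac{\theta(z)}\Delta\bigg|_{z=\sigma w+\bar\sigma y}\,.
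\end{split}
\eeq
The singularity of $\theta$ at $z=1$ is integrable in both terms, and the second term is finite. In the first term we add and subtract the expression with $\Delta\to\sigma M_w^2/\bar\rho$. This expression equals
\beq
\Gamma(2\ep)\,B(2-\ep,\ep)\int dw\,M_w^{-2\ep}\sum_{n\ge0}\ep^n\big[2w-\Li_{n+1}(w)\big]\,.
\eeq
For $n=0,1,2$ the square bracket integrates to $0$, $2-\zeta_2$, and $\zeta_2-\zeta_3$. Therefore
\beq\label{eq:tt}
F_{t\bar t}=(2-\zeta_2-2j_1)\left(\frac1{2\ep}-\frac12-\ln x\right)+\frac{\zeta_2-\zeta_3}2+j_2-\int dw\,\ell_w\big[1-\Li_2(w)\big]-I(x)\,,
\eeq
with the convergent integral
\beq\label{eq:I}
I(x)=\int\frac{d\rho\,dw\,d\sigma}{\bar\rho}\left[\rho w\,\theta(z)\ln\frac{\bar\rho\,\Delta}{\sigma x(1-w\bar w)}\bigg|_{z=\sigma w}+(1+\rho)\,\bar\sigma\int dy\,\frac{\theta(z)}\Delta\bigg|_{z=\sigma w+\bar\sigma y}\right].
\eeq

The rational, $\zeta_2$, and $j_1$ parts of the poles all cancel in the sum of~(\ref{eq:hard}), (\ref{eq:hh}), and~(\ref{eq:tt}). What remains is our first main result,
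\beq\label{eq:mainF}
F^{(1)}\simeq a_1L+a_0(x)\,,
\eeq
where
\beq\label{eq:a}
\begin{split}
a_1&=-\zeta_2-j_1=\sqrt3\,{\rm Cl}_2\Big(\frac\pi3\Big)-2-\frac{5\pi^2}{36}=-1.6128\ldots\,,\\[1mm]
a_0(x)&=-a_1\ln x+3\zeta_2+j_1+\frac{j_2}2+\int dw\,\ell_w\left[2-\frac12\ln^2w+\Li_2(w)\right]-I(x)\,.
\end{split}
\eeq
The Clausen function arises from $\ell_w=-2\sum_{n\ge1}\cos(n\pi/3)\,w^n/n$, which gives $j_1=-2\sum_{n\ge1}\cos(n\pi/3)/(n+1)^2$. Note that $a_1$ does not depend on the mass ratio. The corresponding LO result is~\cite{EHSV,BG,BZZ}
\beq\label{eq:F0HE}
F^{(0)}\simeq\frac12L^2-2L+6+\int dz\,\theta(z)\ln(1-xz\bar z)\,.
\eeq

We turn to $gg\to hg$ and take all momenta incoming. The LO amplitude with three equal helicities is power suppressed~\cite{EHSV,BG} and drops out of~(\ref{eq:C1}). It suffices to consider the helicities $(1^-,2^+,3^+)$. For $\{i,j,k\}=\{1,2,3\}$ we define
\beq
s_i=(k_j+k_k)^2\,,\qquad L_i=\ln\frac{-s_i-i0}{m^2}\,,\qquad \phi_i=(L_j-L_k)^2+\pi^2\,,
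\eeq
where $s_1+s_2+s_3=0$ at leading power. We write the amplitude as its LO heavy-top limit times $3m^2G/(2s_1)$, and expand $G$ as in~(\ref{eq:F0}). It is useful to split off the form factor,
\beq\label{eq:hat}
G=K_2\,F(s_2)+K_3\,F(s_3)+\hat G\,,\qquad K_i=-1-\frac{2s_1}{s_i}\,,\qquad K=K_2+K_3=\frac{2s_1^2}{s_2s_3}-2\,.
\eeq
With $r=(s_2-s_3)/s_1$, the high-energy limit of the one-loop amplitude of~\cite{EHSV,BG} then reads
\beq\label{eq:G0}
\hat G^{(0)}\simeq-\frac12L_1^2+\frac12\left(\phi_2+\phi_3-r^2\phi_1\right)-2r\,(L_2-L_3)\,.
\eeq

The expression~(\ref{eq:G0}) does not depend on $x$. At LO all dependence on $x$ comes from the $t\bar t$ region, where a tree-level kernel is integrated against $(1-2z)\ln(1-xz\bar z)$~\cite{BZZ}. The kernel of $\hat G$ is therefore orthogonal to $(1-2z)(z\bar z)^n$ for all $n\ge1$, so its part odd under $z\leftrightarrow\bar z$ vanishes. By charge conjugation only this part couples to the Higgs boson. The two-loop $t\bar t$ region involves the same tree-level kernel and thus cancels in $\hat G^{(1)}$.

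The only mass singularity of $\hat G^{(1)}$ is then the one of the $hh$ region. Let $\hat H(w)$ be the top-quark loop with two collinear Higgs bosons, in the combination~(\ref{eq:hat}). It multiplies $\int_{l_h}(l_h^2-M_w^2)^{-2}$, which the hard region cuts off at $l_h^2\sim\hat s$. The coefficient of $\ln(\hat s/m_h^2)$ is hence $d=\int dw\,\hat H(w)$, and the rest of $\hat G^{(1)}$ has a massless limit. Appendix~\ref{app:pentagons} shows that $\hat H$ is finite for $m\to0$ and evaluates its integral. This gives our second main result,
\beq\label{eq:mainG}
G^{(1)}\simeq a_1\,(K_2L_2+K_3L_3)+K\,a_0(x)+d\,\ln\frac{\hat s}{m_h^2}+d_0\,,
\eeq
with
\beq\label{eq:d}
d=\frac2{s_1}\left(s_1L_1+s_2L_2+s_3L_3\right)-\frac{s_2s_3}{s_1^2}\,\phi_1\,.
\eeq
For given helicities, $d_0$ depends on the scattering angle only. We have not computed it. All dependence of the leading-power amplitude on the energy and on the two masses is explicit in~(\ref{eq:mainG}).

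\section{Numerics}
\label{sec:numerics}

The numbers in this section are direct evaluations of the formulas above. In the quark channels one has
\beq\label{eq:C1q}
C_1=\frac{3\lambda}{4\pi^2}\,{\rm Re}\,\frac{F^{(1)}}{F^{(0)}}\,,
\eeq
so~(\ref{eq:mainF}) and~(\ref{eq:F0HE}) determine $C_1$ completely at leading power. The squared $gg\to hg$ matrix element is proportional to $\sum s_1^2|G|^2$, where the sum runs over $s_1=\hat s,\hat t,\hat u$. The highest logarithms are $G^{(0)}\to(K-1)L_1^2/2$ and $G^{(1)}\to(Ka_1+d)L_1$. At any fixed $\chi=\hat t/(\hat t+\hat u)\in(0,1)$ it follows that
\beq\label{eq:limit}
\lim_{\hat s\to\infty}\;C_1^X\,\ln\frac{\hat s}{m_t^2}=\frac{3\lambda}{2\pi^2}\,\gamma_X\,,
\eeq
with
\beq\label{eq:gamma}
\gamma_{qg\to hq}=\gamma_{q\bar q\to hg}=a_1\,,\qquad
\gamma_{gg\to hg}=\frac{\sum s_1^2\,(K-1)\,(Ka_1+{\rm Re}\,d)}{\sum s_1^2\,(K-1)^2}\,.
\eeq
Neither $x$ nor the unknown function $d_0$ enters. In the quark channels the right-hand side of~(\ref{eq:limit}) is $-3.2\%$. The gluon coefficient tends to $a_1$ in the forward direction, while for central scattering
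\beq
\gamma_{gg\to hg}\big|_{\chi=1/2}=\frac{12}{11}\,a_1+\frac1{33}\left(18\ln2-4\ln^22-\frac{5\pi^2}4\right)\approx-1.81\,.
\eeq

In fact $\gamma_{gg\to hg}$ is negative at all angles. To see this, set $\hat s=1$ and use $a_1<-1.6$. For $s_1=\hat s$ one has $K=2/(\chi\bar\chi)-2\ge6$ and ${\rm Re}\,d\le-2\chi\ln\chi-2\bar\chi\ln\bar\chi\le2\ln2$. This term of the numerator in~(\ref{eq:gamma}) is therefore below $-41$. For $s_1=\hat t$ one has
\beq
K=-2-\frac{2\chi^2}{\bar\chi}\,,\qquad {\rm Re}\,d=\frac{\bar\chi}{\chi^2}\ln^2\bar\chi+\frac{2\bar\chi}\chi\ln\bar\chi+2\ln\chi\ge2\ln\chi-2\,,
\eeq
so the corresponding term is at most $\chi^2(1-K)(-1.2-2\ln\chi)$. This is negative for $\chi\ge3/5$. For $\chi<3/5$ it is below $2$, because $1-K<5$ and $-2\chi^2\ln\chi<0.37$. The same bound holds for $s_1=\hat u$, and the sum is negative.

Since $C_1$ is positive at low energy~\cite{Gao,HN}, it must change sign in all three channels. The hadronic coefficient is an average of the partonic ones with positive weights. At fixed ratio of $p_{T,h}$ to the collider energy, $\chi$ stays away from $0$ and $1$. In this limit the correction to the $p_{T,h}$ spectrum is thus also eventually negative, and it falls off as $1/\ln p_{T,h}$.

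To estimate where the sign changes, we evaluate $a_0$ at small $x$. With $Z^{-1}=\sigma x(1-w\bar w)$, the $\rho$ integrals that multiply $w\theta$ and $\bar\sigma\theta$ in~(\ref{eq:I}) become, respectively,
\beq
\frac12\ln^2Z-\ln Z+\frac{\sigma\ln\sigma}{\bar\sigma}-\Li_2(\bar\sigma)+{\rm const}\,,\qquad
2\ln\frac Z\sigma+\frac{3\ln\sigma-1}{\bar\sigma}-\frac{\ln\sigma}{\bar\sigma^2}\,.
\eeq
The constant drops out because $\int dw\,d\sigma\,w\,\theta(\sigma w)=0$. We further use $\int dw\,w\,\theta(\sigma w)=1+1/\sigma+\ln\bar\sigma/\sigma^2$ and $\int dw\,dy\,\theta(\sigma w+\bar\sigma y)=2+\ln\sigma/\bar\sigma+\ln\bar\sigma/\sigma$. Up to terms that vanish for $x\to0$, the result is
\beq\label{eq:smallx}
\begin{split}
a_0(x)&=(4-2\zeta_2)\ln x+2+5\zeta_2-3\zeta_3+\int dw\,\ell_w\left(5-\frac12\ln^2w+\frac{2\ln w}{\bar w}\right)\\
&\approx0.710\ln x+6.340\,.
\end{split}
\eeq
For $m_h=125\,{\rm GeV}$ and $m_t=173\,{\rm GeV}$ this puts the zero of $C_1^{qg\to hq}$ at $\sqrt{-\hat t}\approx1.1\,{\rm TeV}$. It is followed by a broad minimum of about $-0.3\%$ near $6\,{\rm TeV}$, almost half the inclusive value in magnitude. These two estimates omit the power corrections and the ${\cal O}(x)$ terms of $a_0$, and only indicate the relevant scales. The limit~(\ref{eq:limit}) and the existence of the zero do not rely on them.

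\section{Conclusion}
\label{sec:conclusions}

We have derived analytic results for the non-universal ${\cal O}(\bar c_6)$ corrections to Higgs plus jet production, for a general ratio of the Higgs and top-quark masses. The amplitudes for $gg\to h$, $qg\to hq$, and $q\bar q\to hg$ are given exactly by~(\ref{eq:FA}) and~(\ref{eq:FB}), and the quark channels at high energy by~(\ref{eq:mainF}). The energy and mass dependence of the leading-power $gg\to hg$ amplitude is given by~(\ref{eq:mainG}).

These results revise the picture of decoupling suggested by the numerical study~\cite{HN}. The decrease of $C_1$ with $p_{T,h}$ continues through zero. At higher energies $C_1$ is negative in all channels and vanishes only as the inverse logarithm~(\ref{eq:limit}). Keeping just the Higgs WFR for boosted Higgs bosons therefore misses a term of leading power.

Two quantities remain open. One is the function $d_0$, which requires massless two-loop four-point integrals. The other is the size of the power corrections, which matter for the precise position of the zero. We have not compared our formulas with the grids of~\cite{HN}. Such a comparison would test~(\ref{eq:C1q}) directly. It could also fix the contribution of $d_0$ to $C_1$, after which~(\ref{eq:mainG}) would extend the high-energy part of the gluon grid to any value of $x$.

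\appendix

\section{Traces}
\label{app:traces}

The Higgs propagators combine to $\int dw\,[(l_h-wp)^2-M_w^2]^{-2}$. Up to the common factor $\Gamma(1+\ep)\int d\rho\,(\rho\bar\rho)^{-1-\ep}$, the two subintegrals we need are
\beq\label{eq:sub}
\int_{l'}\frac{S(l')}{[(R-l')^2-M_w^2]^2}\to-\rho\,(\rho\slashed R+m)f\,,\qquad
\int_{l'}\frac{(1,\,l'^\mu)}{(l'^2-m^2)^2\,[(R-l')^2-M_w^2]^2}\to(1,\,\rho R^\mu)\,g\,.
\eeq
In $\Tr_A$ the first of these stands between $S(l)$ and $S(l+p)$, and we write
\beq
\rho\slashed R+m=\rho w\,(\slashed l+\slashed p-m)+\rho\bar w\,(\slashed l-m)+(1+\rho)\,m\,.
\eeq
The three resulting traces have the numerators $2(4E+D_0+D_k)$, $2(4E+D_p+D_k-q^2)$, and $2m(8E+2D_k+\delta)$. This gives~(\ref{eq:FA}).

In $\Tr_B$ we set $b=l-q/2$ and denote antisymmetrized products by square brackets. The two halves of the trace are
\beq
\begin{split}
S(l-q)\,\slashed e\,S(l)&=\frac{2e\cdot b\,\slashed b-N\slashed e-[\slashed q\slashed e\slashed b]+m\,(2e\cdot b-\slashed q\slashed e)}{D_0D_q}\,,\\
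S(l_a-k)\,\slashed e\,S(l_a)&=\int du\left\{-e\cdot\partial\,S(l')+\frac{(1-2u)(e\cdot l'\,\slashed k-k\cdot l'\,\slashed e)-[\slashed k\slashed e\slashed l']-m\slashed k\slashed e}{(l'^2-m^2)^2}\right\},
\end{split}
\eeq
where $l'=l_a-\bar uk$. After applying~(\ref{eq:sub}), one quarter of the trace multiplied by $D_0D_q$ is
\beq\label{eq:rawB}
\begin{split}
&\rho^2\big[(2E+N)f+2E\,(2R\cdot b-N)\,g\big]+m^2\Big(4\rho E+\frac\delta2\Big)g\\
&+\rho\Big[(1-2u)\big(2E\,k\cdot(b-R)-N\,k\cdot R\big)+\frac\delta2\,(R\cdot b+E)-k\cdot b\;R\cdot q\Big]g\,.
\end{split}
\eeq
Since $R=R_w+(u-w)k$ with $R_w=l-wq$, one has $k\cdot(b-R)=(2w-1)\delta/4$ and
\beq
\begin{split}
2R\cdot b-N&=R^2+m^2+w\bar wm_h^2-\frac{\delta\nu}2\,,\\
\frac\delta2R\cdot b-k\cdot b\;R\cdot q&=\frac\delta2R^2-k\cdot R\,\big[R_w\cdot q+(u-w)\delta\big]\,.
\end{split}
\eeq
We eliminate $R^2$ with $R^2g={\mathfrak M}^2g-(1+\ep)f$. We eliminate $k\cdot R$ with $2k\cdot R\,g=\partial_uf$ and an integration by parts. The last square bracket equals $(D_0-D_q-q^2)/2+\bar wm_h^2$ at $u=1$ and $(D_0-D_q+q^2)/2-wm_h^2$ at $u=0$. Collecting terms gives~(\ref{eq:FB}).

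\section{Massless integrals}
\label{app:hard}

Here all masses vanish and $\delta=-q^2=1$. We define
\beq
N_1=\Gamma(1+\ep)B(2-\ep,-\ep)\,,\quad N_2=\frac{\Gamma(2\ep)\Gamma(1-2\ep)\Gamma(1-\ep)}{\Gamma(1+\ep)\Gamma(2-3\ep)}\,,\quad \eta=\frac{\Gamma(1+\ep)\Gamma(1-2\ep)}{\Gamma(1-\ep)}\,.
\eeq
The $\rho$ integral turns $\rho^2$ into $N_1$ and $\rho$ into $N_1(1-2\ep)/(1-\ep)$. The bubble formed by $f$ and one propagator, with external momentum $P$, is $-N_2(-P^2)^{-2\ep}$.

In~(\ref{eq:FA}) the bubbles $f/D_0$ and $f/D_p$ are scaleless, and $f/D_k$ has $-P^2=w$. In the triangles we give $D_k$ the parameter $y$ and $f$ the parameter $\bar ys$. Their denominators are then $y\bar y\,sw$ and $y\bar y\,(1-s\bar w)$. All integrals are beta functions, because the substitution $z=s\bar w$ gives
\beq
\int dw\,ds\,\frac{\bar w\,s^\ep}{(1-s\bar w)^{n+2\ep}}=\frac{B(1+\ep,1-n-2\ep)-B(2,1-n-2\ep)}{1-\ep}\,.
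\eeq
The bubble, the terms with $E$, and the term with $q^2$ yield, in this order,
\beq\label{eq:Ahard}
\begin{split}
\frac{F_A}{N_1N_2}&=\frac1{1-2\ep}-\frac{1+2\eta-(1-2\ep)^{-1}}{(1-\ep)(2-3\ep)}+\frac{1-3\ep}{2\ep(1-\ep)}\left[\frac1{1-2\ep}-\eta\right]\\
&=1+\left(\frac12-\zeta_2\right)\ep+\left(\frac74-\zeta_3\right)\ep^2+{\cal O}(\ep^3)\,.
\end{split}
\eeq

The non-planar contribution~(\ref{eq:FB}) reduces to
\beq\label{eq:Bhard0}
\frac{F_B}{N_1}=-\frac{N_2}{1-\ep}+\frac\ep{1-\ep}\left[-\frac{N_2}{(1-2\ep)^2}+\int du\,dw\int_l\frac{\ep f-2(1-\ep)Ef-\nu Eg}{D_0D_q}\right].
\eeq
With parameters $\sigma$ for $f$ and $\bar\sigma y$ for $D_q$, the denominator of the triangle is $\bar\sigma W$, where $W=y\bar y+\sigma\alpha\beta$, $\alpha=y-w$, and $\beta=y-u$. As $1/W$ is integrable, the term $\ep f$ can be dropped. Up to ${\cal O}(\ep)$ the last integral in~(\ref{eq:Bhard0}) is
\beq
-\frac1{4\ep}+\frac38+J\,,\qquad J=\int d\sigma\,dy\,du\,dw\left[\bar\sigma\ln W-\frac{\sigma\nu}{2W}\right].
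\eeq
To evaluate $J$ we use
\beq
\sigma\nu=2\sigma W-(2y-1)(\partial_u+\partial_w)W-2(1+\sigma)\,\sigma\alpha\beta\,,\qquad \sigma\alpha\beta=-\beta\,\partial_uW=\sigma\,\partial_\sigma W\,.
\eeq
Let $\omega=\bar y\ln W|_{u=1}+y\ln W|_{u=0}$. Integration by parts in $u$ gives $\int du\,\sigma\alpha\beta/W=\omega-\int du\ln W$. Multiplying this by $\bar\sigma$ and integrating by parts in $\sigma$ gives $\int\sigma\ln W=\int\bar\sigma\omega$. Only boundary terms then remain in $J$. The two boundaries are related by $(y,w)\to(\bar y,\bar w)$, so that
\beq
\begin{split}
J&=-\frac12+2\int d\sigma\,dy\,dw\,(1-3\bar\sigma\bar y)\big[\ln\bar y+\ln(\bar\sigma y+\sigma w)\big]\\
&=-\frac12+2\left[-\frac58+\Big(\zeta_2-\frac52\Big)-3\Big(\frac{\zeta_2}3-\frac56\Big)\right]=-\frac74\,.
\end{split}
\eeq
Hence $F_B/(N_1N_2)=-1-5\ep/2-31\ep^2/4+{\cal O}(\ep^3)$. We add~(\ref{eq:Ahard}), use $N_1N_2=-[1+4\ep+{\cal O}(\ep^2)]/(2\ep^2)$, and restore the factor $e^{-2\ep L}$. The result is~(\ref{eq:hard}).

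The one-loop function $H(w)$ follows from the same algebra with $\rho=1$ and $f=-1/R^2$. The explicit factors of $\ep$ in~(\ref{eq:FB}) came from the exponent of $f$ and are now absent, so only the boundary terms survive. With $N_0=r_\Gamma/[\ep(1-2\ep)]$ they give $-N_0(w^{-\ep}+\bar w^{-\ep})/2$. The three types of terms in~(\ref{eq:FA}) give $N_0w^{-\ep}$, $-N_0/(1-\ep)$, and $r_\Gamma(w^{-\ep}-1)/\ep^2$. The sum is~(\ref{eq:H}).

\section{Pentagons}
\label{app:pentagons}

We compute $\hat H(w)$ with $p^2=0$, keeping $m$ as a regulator, in the second-order formalism for fermions~\cite{Morgan}. Let $\Pi$ be the covariant momentum in the gluon background, ${\cal G}=(\slashed\Pi^2-m^2)^{-1}$, and $S=(\slashed\Pi+m){\cal G}$. For a scalar field $\varphi$, expanding the commutators below shows that
\beq
\Tr\,[S\varphi S\varphi]=\Tr\,[{\cal G}\varphi^2]+2m^2\,\Tr\,[{\cal G}\varphi{\cal G}\varphi]+\frac12\Tr\,\big[{\cal G}\,[\slashed\Pi,\varphi]\,{\cal G}\,[\slashed\Pi,\varphi]\big]\,.
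\eeq
The first term is proportional to the LO amplitude, since $\Tr\,[S\varphi]=m\,\Tr\,[{\cal G}\varphi]$. The second survives the limit $m\to0$ only if three consecutive propagators are collinear to $p$. It is then multiplied by the kernel of the LO $t\bar t$ region and cancels in the combination~(\ref{eq:hat}). Let $\varphi_w$ be a plane wave with momentum $wp$. In the normalization where the LO amplitude is $-\frac14\Tr\,[{\cal G}\varphi_1]$, we are left with
\beq\label{eq:Hhat}
\hat H\simeq-\frac12\hat G^{(0)}+\hat P\,,\qquad P=\frac{w\bar w}{16}\,\Tr\,\big[{\cal G}\slashed p\varphi_w{\cal G}\slashed p\varphi_{\bar w}\big]\,.
\eeq
A gluon couples through $2\varepsilon_i\cdot l+\Sigma_i$, with $\Sigma_i=\slashed k_i\slashed\varepsilon_i$. Because $\slashed p^2=0$, one factor ${\cal G}$ in $P$ must contain a self-dual spin vertex and the other an anti-self-dual one.

We need the functions
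\beq
c(s)=\int\frac{dz}z\ln\left(1-\frac{z\bar zs}{m^2}\right)\simeq\frac12\ln^2\frac{-s}{m^2}\,,\qquad T(s,t)=-\frac{c(s)-c(t)}{s-t}\,,
\eeq
and the box with denominator $\Lambda=m^2-s\,x_Ax_{A'}-t\,x_Bx_{B'}-M^2x_{A'}x_{B'}$. Write $[n]=\int n/\Lambda^2$ for its Feynman-parameter integral with numerator $n$. Integrating the derivatives of $1/\Lambda$ over the simplex gives
\beq\label{eq:boxred}
\begin{split}
&s[x_{A'}]+T(t,M^2)=t[x_{B'}]+T(s,M^2)=s[x_A]+M^2[x_{B'}]+T(t,0)\\
&\qquad=t[x_B]+M^2[x_{A'}]+T(s,0)\equiv\frac{\Phi(s,t,M^2)}{2\,(M^2-s-t)}\,.
\end{split}
\eeq
In particular $st\,[1]=2c(s)+2c(t)-2c(M^2)-\Phi$. For $m\to0$ the common value in~(\ref{eq:boxred}) is the finite six-dimensional box, for which~\cite{BDK}
\beq\label{eq:Phi}
\Phi\simeq2\,\Li_2\Big(1-\frac{M^2}s\Big)+2\,\Li_2\Big(1-\frac{M^2}t\Big)+\ln^2\frac st+\frac{\pi^2}3\,.
\eeq
For two gluons $P$ is $w\bar wq^4/4$ times the scalar box with $(s,t,M^2)=(wq^2,\bar wq^2,q^2)$. There $\Phi=0$, and we obtain
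\beq
P_F(q^2)=\frac12\big[c(wq^2)+c(\bar wq^2)-c(q^2)\big]\,.
\eeq

For three gluons we choose $\varepsilon_j\cdot l\propto\langle1|\slashed l\slashed k_j|1\rangle$ for $j=2,3$, so that $\varepsilon_2\cdot k_3=-\varepsilon_3\cdot k_2\equiv Y$. The self-dual field generated by gluons 2 and 3 is then annihilated by $|1\rangle$~\cite{RS}. Consequently the anti-self-dual field strength of gluon 1 remains a plane wave. The field strength of the two-gluon current is proportional to the square of $\langle1|(\slashed k_2+\slashed k_3)\propto[p|$, and vanishes between two factors of $\slashed p$. Only pentagons remain. From $\Sigma_j\slashed l|1\rangle=2\varepsilon_j\cdot l\,\slashed k_j|1\rangle$ one finds
\beq
{\rm tr}\,[\Sigma_1\slashed p\Sigma_2\slashed p]={\rm tr}\,[\Sigma_1\slashed p\Sigma_3\slashed p]=\frac1{2Y}\,{\rm tr}\,[\Sigma_1\slashed p\Sigma_3\Sigma_2\slashed p]\,.
\eeq

Fix the color ordering, and let pentagon $i$ absorb the momenta $wp,k_i,\bar wp,k_j,k_k$ in turn, with $(i,j,k)$ cyclic. Call the denominators preceding these vertices $d_1,d_2,d_3,d_4,d_0$, and let $l_0$ be the momentum in $d_0$. In units of $2Y\,{\rm tr}\,[\Sigma_1\slashed p\Sigma_2\slashed p]$, the numerators and their Feynman-parameter forms are
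\beq
\begin{split}
n_1&=1+\frac{(\varepsilon_2+\varepsilon_3)\cdot l_0}Y\to x_0\,,\\
n_2&=\frac{\varepsilon_3\cdot l_0}Y\to\bar wx_3-wx_2\,,\qquad n_3=\frac{\varepsilon_2\cdot l_0}Y\to wx_2-\bar wx_3\,.
\end{split}
\eeq
The integrals $I_i=w\bar w\int_ln_i/(d_0d_1d_2d_3d_4)$ reduce to boxes through
\beq
w\bar w\,s_i=w\,(d_4-d_3)-\bar w\,(d_2-d_1)\,.
\eeq
The box without $d_4$ has $(A,A',B,B')=(2,0,1,3)$ and invariants $(ws_k,ws_i,\bar ws_j)$. The box without $d_3$ has $(A,A',B,B')=(0,2,1,4)$ and invariants $(ws_k,s_i,\bar ws_i)$. The other two are their mirror images under $w\leftrightarrow\bar w$ and $j\leftrightarrow k$. Define $\Phi_{ik}=\Phi(ws_k,s_i,\bar ws_i)$ and $\Psi_{ijk}=[\Phi(ws_k,ws_i,\bar ws_j)-\Phi_{ik}]/(2s_j)$. Then~(\ref{eq:boxred}) gives
\beq
s_1I_1\cong U_{123}+U_{132}\,,\qquad s_2I_2\cong V_{213}-V_{231}\,,\qquad s_3I_3\cong V_{312}-V_{321}\,,
\eeq
with
\beq
\begin{split}
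s_kU_{ijk}&=\Psi_{ijk}+T(s_i,0)-T(ws_i,\bar ws_j)-\bar w\,T(ws_k,\bar ws_i)\,,\\
s_kV_{ijk}&=\Psi_{ijk}+\frac{2P_F(s_i)}{s_i}-\bar w\,T(ws_k,\bar ws_j)\,.
\end{split}
\eeq
The triangles with two different invariants cancel in the sum, because $s_1+s_2+s_3=0$. We find
\beq\label{eq:Isum}
\begin{split}
s_1s_2s_3\,(I_1+I_2+I_3)&\cong c(s_1)-2K_2P_F(s_2)-2K_3P_F(s_3)+\Theta\,,\\
\Theta&=\Phi(ws_2,ws_3,\bar ws_1)+\frac12\left(\Phi_{21}+\Phi_{31}-\Phi_{12}-\Phi_{13}-\Phi_{23}-\Phi_{32}\right).
\end{split}
\eeq
This holds for any $m$. As a check, the right-hand side starts with $-w\bar w\,s_1s_2s_3/(60m^6)$ at large $m$, as it must by the definition of the $I_i$.

The spinor factor removed from the $n_i$ has modulus proportional to $|s_1|\,|s_1s_2s_3|^{1/2}$. The one removed in the definition of $G$ has modulus proportional to $|s_1|\,|s_1s_2s_3|^{-1/2}$. Their ratio is rational in the $s_i$, so the three-gluon function $P$ is a constant multiple of~(\ref{eq:Isum}). For $s_1\to\infty$ at fixed $s_2$ one-gluon exchange dominates, and $P$ must approach $K_2P_F(s_2)$, just as $G^{(0)}$ approaches $K_2F^{(0)}(s_2)$. The constant is therefore $-1/2$, and $\hat P\cong-[c(s_1)+\Theta]/2$. Inserting this and~(\ref{eq:G0}) into~(\ref{eq:Hhat}) gives, for $m\to0$,
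\beq\label{eq:Hfinal}
\hat H(w)\cong\frac14\left(r^2\phi_1-\phi_2-\phi_3\right)+r\,(L_2-L_3)-\frac12\Theta\,.
\eeq
All logarithms of $m$ have canceled, which confirms that $\hat G$ has no $t\bar t$ region. The singularities at $w=0,1$ are only logarithmic.

For the last integral we substitute $\xi=y\bar w/w$ and integrate by parts,
\beq
\int dw\,\Li_2\Big(1-\frac{y\bar w}w\Big)=\zeta_2+\int_0^\infty\frac{d\xi\;y\ln\xi}{(y+\xi)(1-\xi)}=\zeta_2-\frac{y\,(\ln^2y+\pi^2)}{2\,(1+y)}\,.
\eeq
For $y=s_i/s_k$ this is continued with $\ln y=L_i-L_k$. Together with~(\ref{eq:Phi}) it yields
\beq
\int dw\,\Phi(ws_2,ws_3,\bar ws_1)=\phi_1+\frac{s_1}{s_2}\phi_2+\frac{s_1}{s_3}\phi_3\,,\qquad \int dw\,\Phi_{ik}=-\frac{s_k}{s_j}\phi_j+2\,(L_i-L_k)\,.
\eeq
Thus $\int dw\,\Theta=(\phi_1-\phi_2-\phi_3)/2+2(L_2+L_3-2L_1)$, and the integral of~(\ref{eq:Hfinal}) is~(\ref{eq:d}).

\end{document}
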